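\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb H^n}
\newcommand{\M}{\mathcal M}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Dimension free bounds on graded groups]{Dimension free estimates for the vector-valued Hardy--Littlewood maximal function on graded groups: step two, step three and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dimension-free estimates, Hardy--Littlewood maximal function, Carnot groups, spherical maximal function}
\subjclass[2020]{Primary: 43A80, 42B25. Secondary: 22E25, 42B35}

\begin{document}

\begin{abstract}
We prove the Fefferman--Stein inequality on $L^p(\ell^q)$, $1<p,q<\infty$, and its UMD lattice version, for averages over Kor\'anyi-type balls, with one constant for all two-step nilpotent groups. This extends the theorem of Ganguly and Ghosh for the Heisenberg groups, and step two is the limit of such an extension. In step three a uniform bound holds if $p,q>3/2$ and $p<2q$, and it fails if $\min\{p,q\}\le 3/2$ or $p>2q$. Every finite exponent fails in some step. We also bound the vector-valued Nevo--Thangavelu maximal function on two-step groups, with the sharp lower restriction on both exponents.
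\end{abstract}

\maketitle

\section{Introduction}

Stein and Str\"omberg \cite{SS} showed that, for $p>1$, the $L^p$ norm of the Hardy--Littlewood maximal operator over Euclidean balls stays bounded as the dimension grows. Bourgain \cite{B86} and Carbery \cite{Ca} obtained the same for all symmetric convex bodies when $p>3/2$. The weak type $(1,1)$ problem is still open; see \cite{SpS,WYZ} for recent progress. On the vector-valued side, Deleaval and Kriegler \cite{DK} proved that the constant in the Fefferman--Stein inequality \cite{FS} is dimension free, also when $\ell^q$ is replaced by a UMD lattice. See \cite{Kw} for related Euclidean results.

On the Heisenberg group $\Ha$, the scalar dimension-free theorem is due to Zienkiewicz \cite{Z}. Weak type bounds with explicit growth in the dimension are known on $\Ha$ \cite{Li}, on H-type groups \cite{LQ} and on generalized H-type groups \cite{BL}. The closest predecessor of this article is the following result of Ganguly and Ghosh.

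\begin{theorem}[\cite{GG}]\label{thm:GG}
Let $1<p<\infty$, and let $Z$ be $\ell^q$ with $1<q<\infty$ or, more generally, a UMD lattice. The maximal operator over Kor\'anyi balls is bounded on $L^p(\Ha;Z)$, with a constant independent of $n$.
\end{theorem}

Our aim is to decide on which nilpotent groups this theorem holds. A \emph{graded group of step at most $s$} is a simply connected Lie group $G$ with Lie algebra
\[
\mathfrak g=V_1\oplus\dots\oplus V_s,\qquad [V_i,V_j]\subset V_{i+j},\qquad V_j=0\ \text{ for }j>s.
\]
It is a \emph{Carnot group} if $V_1$ generates $\mathfrak g$. We identify $G$ with $\mathfrak g$ by the exponential map, so that Lebesgue measure is a Haar measure, and we put $\delta_rx=rx_1+\dots+r^sx_s$. A nonempty bounded open set $B\subset G$ is an \emph{admissible ball} if, for some choice of inner products on the layers $V_j$,
\begin{equation}\label{eq:solid}
x\in B\ \text{ and }\ |y_j|\le |x_j|\ \text{ for all } j\quad\Longrightarrow\quad y\in B.
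\end{equation}
Examples are the Kor\'anyi ball $\{|x_1|^4+|x_2|^2<1\}$, its analogue $\{\sum_j|x_j|^{2s!/j}<1\}$ in step $s$, and the Euclidean balls of Hebisch and Sikora \cite{HS}. We study
\[
\M_Bf(g)=\sup_{r>0}\frac1{|B|}\int_B|f(g\cdot\delta_rx)|\,dx .
\]
If $f$ takes values in a Banach lattice $Z$ of functions on a $\sigma$-finite measure space $\Omega$, then $\M_B$ acts pointwise in $\Omega$. Our first result contains Theorem~\ref{thm:GG}.

\begin{theorem}\label{thm:two}
Let $1<p<\infty$ and let $Z$ be a UMD lattice. There is a constant $C(p,Z)$ such that
\[
\|\M_Bf\|_{L^p(G;Z)}\le C(p,Z)\,\|f\|_{L^p(G;Z)}
\]
for every graded group $G$ of step at most two and every admissible ball $B$. In particular, for $1<p,q<\infty$,
\begin{equation}\label{eq:FS}
\biggl\|\Bigl(\sum_j|\M_Bf_j|^q\Bigr)^{\frac1q}\biggr\|_{L^p(G)}\le C(p,q)\,\biggl\|\Bigl(\sum_j|f_j|^q\Bigr)^{\frac1q}\biggr\|_{L^p(G)} .
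\end{equation}
\end{theorem}

No nondegeneracy is assumed, and the constant depends neither on the dimensions of the two layers nor on the bracket. We do not know of an earlier result in this generality, even for scalar functions.

One might now expect \eqref{eq:FS} on all graded groups, with a constant depending at most on $p$, $q$ and the step. This is false. Let $C_s(p,q)$ be the supremum of the best constants in \eqref{eq:FS} over all graded groups of step at most $s$ and all admissible balls. The scalar problem is the case $q=p$.

\begin{theorem}\label{thm:three}
Let $1<p,q<\infty$.
\begin{enumerate}[\rm (i)]
\item If $p,q>3/2$ and $p<2q$, then $C_3(p,q)<\infty$.
\item If $\min\{p,q\}\le3/2$ or $p>2q$, then $C_3(p,q)=\infty$. More precisely, the free step three Carnot group on $d$ generators has a convex admissible ball $B_d$, which is the unit ball of a homogeneous left-invariant metric, such that for all these $p,q$ the norm of $\M_{B_d}$ on $L^p(\ell^q)$ tends to infinity with $d$.
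\end{enumerate}
In particular, the scalar dimension-free estimate holds in step three if and only if $p>3/2$.
\end{theorem}

Only the line $p=2q$, $q>3/2$, is left undecided. In higher step every exponent is eventually lost.

\begin{theorem}\label{thm:high}
Let $1<p,q<\infty$. If $s\ge 6\min\{p,q\}+13$, then $C_s(p,q)=\infty$, even when the supremum is restricted to Carnot groups.
\end{theorem}

We now describe the proofs. The outer scheme of the positive results is that of \cite{SS,DK,GG}: one passes to spheres of a fixed dimension $k$, and interpolates a decaying $L^2$ bound with a crude vector-valued bound. In \cite{GG} these spheres are obtained from the action of $U(n)$ on $\Ha$. A general group has no such symmetry. We use arbitrary $k$-dimensional subspaces instead, and transfer the estimate from a free nilpotent group.

In step two the relevant operator is the Nevo--Thangavelu maximal function \cite{NeT},
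\[
M_Sf(g)=\sup_{r>0}\int_{S^{d-1}}|f(g\cdot r\omega)|\,d\sigma(\omega),\qquad d=\dim V_1,
\]
where $\sigma$ is the normalized measure on the unit sphere of $V_1$. For $d\ge3$ it is bounded on $L^p$ exactly when $p>d/(d-1)$. This was proved for $\Ha$ by M\"uller and Seeger \cite{MS} and by Narayanan and Thangavelu \cite{NaT}, and for all two-step groups by Ryu and Seeger \cite{RyS}; see also \cite{Kim}. On $\Ha$, where $d=2n$, the $L^p(\ell^q)$ bound was obtained in \cite{GG} for $\frac{n+1}n<p,q<n+1$. We enlarge this range as well.

\begin{theorem}\label{thm:sph}
Let $G$ be a graded group of step at most two with $d=\dim V_1\ge3$, and let $1<p,q<\infty$. If
\[
p,q>\frac d{d-1}\quad\text{and}\quad p<(d-1)q,
\]
then $M_S$ is bounded on $L^p(G;\ell^q)$, with a constant $C(d,p,q)$. The conditions $p,q>d/(d-1)$ are necessary.
\end{theorem}

To prove this we write the spherical measure as an integral of the functions $e^{i\lambda|x|^2}$, as in the discrete work of Magyar, Stein and Wainger \cite{MSW}. In step two each of these is handled by Plancherel's theorem alone, which also gives a short proof of the theorem of \cite{RyS}. In step three the phases are cubic, and we use the Borsuk--Ulam theorem to find a subspace on which they become quadratic. However large $k$ is, the resulting decay is that of a sphere in $\R^3$.

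The counterexamples explain this loss. In high dimension a ball is concentrated near a sphere, and a bracket of length three can record the radius of that sphere. A similar loss occurs for tilted spheres in step two; see \cite{Ryu} and the work recalled there.

Throughout, $C$ and $c$ are positive constants that may change from line to line, and $\jb t=(1+t^2)^{1/2}$.

\section{Preliminaries}

\subsection{Lattices and transference}
For a compactly supported probability measure $\nu$ on a graded group $G$, put
\[
M_\nu f(g)=\sup_{r>0}\int|f(g\cdot\delta_rx)|\,d\nu(x).
\]
In the proofs of upper bounds, suprema are taken over finite sets, with constants independent of these sets. The full suprema follow by monotone convergence; for singular $\nu$ they are understood for continuous $f$. We interpolate maximal operators after linearizing them in the usual way.

We need two facts about a UMD lattice $Z$ on $\Omega$; see \cite{B84,RdF}, and \cite{DK} for their use in this context.
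\begin{enumerate}[(U1)]
\item The one-dimensional Hardy--Littlewood maximal operator is bounded on $L^p(\R;Z)$ for $1<p<\infty$.
\item $Z=[Y,L^2(\Omega)]_\theta$ for some UMD lattice $Y$ and some $\theta\in(0,1)$. By reiteration, $\theta$ may be taken arbitrarily small.
\end{enumerate}
Part (a) of the next lemma is Calder\'on's transference principle \cite{Cal}.

\begin{lemma}\label{lem:transfer}
Suppose that $M_\nu$ has norm $A$ on $L^p(G;Z)$.
\begin{enumerate}[\rm (a)]
\item If $G$ acts on the right on a $\sigma$-finite space $X$, preserving the measure, then $f\mapsto\sup_r\int|f(y\cdot\delta_rx)|\,d\nu(x)$ has norm at most $A$ on $L^p(X;Z)$.
\item If $Z=\ell^q$, then $M_\nu$ has norm at most $A$ on $L^q(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix finitely many radii, and a compact set $K$ containing the identity and the supports of the corresponding dilates of $\nu$. Let $D$ be a closed Euclidean ball and $D_R=\delta_RD$. Then $|D_RK|/|D_R|=|D\cdot\delta_{1/R}K|/|D|\to1$ as $R\to\infty$.

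For (a), apply the hypothesis to $g\mapsto f(y\cdot g)1_{D_RK}(g)$, restrict the left side to $D_R$, integrate the $p$th power in $y$, and let $R\to\infty$. For (b), approximation by step functions shows that the hypothesis holds with $L^q(G)$ in place of $\ell^q$. Apply it to $F(g,h)=f(hg)1_{D_RK}(g)$, where $h$ is the lattice variable. This gives $|D_R|^{1/p}\|M_\nu f\|_q\le A|D_RK|^{1/p}\|f\|_q$.
\end{proof}

\begin{lemma}\label{lem:range}
Let $d\ge3$. If a family of operators $M_\nu$ is uniformly bounded on $L^p(\ell^q)$ whenever $\frac d{d-1}<p,q<d$, then it is so whenever $\frac d{d-1}<p,q<\infty$ and $p<(d-1)q$.
\end{lemma}

\begin{proof}
If $q\le p$, choose $t$ with $\max\{1,p/d\}<t<q(d-1)/d$. Use $M_\nu f\le(M_\nu|f|^t)^{1/t}$ and the bound on $L^{p/t}(\ell^{q/t})$. If $q>p$, interpolate between $L^p(\ell^p)$ and $L^p(\ell^\infty)$. The latter bound follows from $\sup_jM_\nu f_j\le M_\nu(\sup_j|f_j|)$.
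\end{proof}

\subsection{Two model groups}
Let $N_{k,s}$ be the free Carnot group of step $s$ on $k$ generators. Fix $k\ge3$. We work on a group $N$ with a generating subspace $\Sigma$ of its Lie algebra $\mathfrak n$, in one of two cases.
\begin{description}
\item[Case I] $N=N_{k,2}$, and $\Sigma=\R^k$ is the first layer.
\item[Case II] $\mathfrak n$ is the free Lie algebra on $\Sigma=\R^k\oplus\R^k$, with the two summands in degrees $1$ and $2$, modulo the elements of degree at least $4$.
\end{description}
Constants attached to $N$ depend only on $k$ and the exponents or lattices involved. Let $R(x)f(g)=f(gx)$. For a compactly supported function $K$ on $\Sigma$, set
\[
T_j[K]=\int_\Sigma K(x)R(\delta_{2^j}x)\,dx\qquad(j\in\mathbb Z).
\]
Let $\Sigma_0\subset\Sigma$ be the ball $\{|x|\le5\}\subset\R^k$ in Case I and the product of two such balls in Case II. Put $\mathcal Nf=\sup_jT_j[1_{\Sigma_0}]|f|$.

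In Case II the ideal $\mathfrak n'=V_2\oplus V_3$ is abelian. For $u,v\in V_1=\R^k$ and $w\in V_2$, the Baker--Campbell--Hausdorff formula gives $\exp(u)\exp(v-u+w)=\exp(c(u,v,w))\exp(v)$, where
\[
c(u,v,w)=\tfrac12[u,v]+\tfrac16[u+v,[u,v]]+w+\tfrac12[u+v,w]\in\mathfrak n'.
\]
Write the points of $N$ as $\exp(c)\exp(u)$ and take the Fourier transform in $c\in\mathfrak n'$. At the frequency $\xi$, the operator $T_0[K]$ becomes the operator
\begin{equation}\label{eq:fibre}
F\longmapsto\iint e^{i\phi(u,v)}\,e^{i\xi(w+\frac12[u+v,w])}K(v-u,w)F(v)\,dv\,dw
\end{equation}
on $L^2(\R^k)$, with
\begin{equation}\label{eq:phase}
\phi(u,v)=\beta(u,v)+\Gamma(u+v,u,v).
\end{equation}
Here $\beta$ is a real antisymmetric bilinear form, and $\Gamma$ is a real trilinear form that is antisymmetric in its last two arguments. In Case I the same holds with $\Gamma=0$ and without the variable $w$. By Plancherel's theorem, $L^2$ estimates for \eqref{eq:fibre} that are uniform in $\xi$ imply the same estimates on $N$.

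\subsection{Auxiliary estimates}
Schur's test gives, for a family of Hilbert space operators $W_\alpha$ indexed by a measure space,
\begin{equation}\label{eq:schur}
\int\|W_\alpha f\|^2\,d\alpha\le\|f\|^2\,\sup_\alpha\int\|W_\alpha W_{\alpha'}^*\|\,d\alpha' .
\end{equation}

\begin{lemma}\label{lem:quad}
Let $\psi\in C_c^\infty(\R^n)$ and $A=\|\psi\|_1+\|\widehat\psi\|_1$.
\begin{enumerate}[\rm (a)]
\item $\bigl|\int e^{i\kappa|b|^2+i\zeta\cdot b}\psi(b)\,db\bigr|\le C(n)A\jb\kappa^{-n/2}$ for all $\kappa\in\R$, $\zeta\in\R^n$.
\item If $\eta\in\R$ and $\beta$ is a real antisymmetric form, the operator with kernel $e^{i\eta a\cdot b+i\beta(a,b)}\psi(b-a)$ has norm at most $C(n)A\jb\eta^{-n/2}$ on $L^2(\R^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both bounds are trivial if $|\kappa|,|\eta|\le1$. Otherwise expand $\psi$ into plane waves. Then (a) is the Fresnel integral. In (b), a plane wave in $b-a$ only multiplies input and output by unimodular functions. Write $\eta\,a\cdot b+\beta(a,b)=a\cdot Jb$. The kernel $e^{ia\cdot Jb}$ defines an operator of norm $(2\pi)^{n/2}|\det J|^{-1/2}$. Since $b\cdot Jb=\eta|b|^2$, we have $|\det J|\ge|\eta|^n$.
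\end{proof}

The next two lemmas use arguments of Christ and of Ricci and Stein \cite{RiS}; compare \cite{GHW}.

\begin{lemma}\label{lem:smooth}
There is $\varepsilon>0$ such that, for $K\in C^1_c(\Sigma)$ supported in a fixed bounded set, $y$ in a fixed bounded subset of $N$, and $0<t\le1$,
\[
\|T_0[K](R(\delta_ty)-I)\|_{2\to2}\le C\,t^\varepsilon\|K\|_{C^1}.
\]
\end{lemma}

\begin{proof}
We use the following case of \cite[Proposition 7.2]{CNSW}. If $\Phi$ is a polynomial map whose differential is onto at some point, and $\psi\in C^1_c$ is supported in a fixed ball, then the image of $\psi\,dx$ under $\Phi$ has a density $h$ with $\|h(\cdot+z)-h\|_1\le C\|\psi\|_{C^1}|z|^\gamma$, for some $\gamma>0$ depending on $\Phi$.

Let $\|K\|_{C^1}\le1$ and $T=T_0[K]$. Since $\Sigma$ generates $\mathfrak n$, the image of the map $(x^1,\dots,x^{2n})\mapsto(x^1)^{-1}x^2\cdots(x^{2n-1})^{-1}x^{2n}$ on $\Sigma^{2n}$ has interior when $n$ is a large power of two. By Sard's theorem its differential is onto somewhere. Thus $(T^*T)^n=\int h(x)R(x)\,dx$, with $h$ as above and supported in a fixed compact set. Mollifying $h$ at a scale $\varrho$ shows that, for $\Delta=R(\delta_ty)-I$,
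\[
\|(T^*T)^n\Delta\|\le C(\varrho^\gamma+t/\varrho).
\]
Take $\varrho=\sqrt t$, and use $\|T\Delta\|^2\le2\|T^*T\Delta\|$ and $\|(T^*T)^m\Delta\|^2\le2\|(T^*T)^{2m}\Delta\|$ repeatedly.
\end{proof}

\begin{lemma}\label{lem:lac}
Let $1<p,q<\infty$. The operator $\mathcal N$ is bounded on $L^p(N;Z)$ for every UMD lattice $Z$ in Case I, and on $L^p(N;\ell^q)$ in Case II.
\end{lemma}

\begin{proof}
In Case I, polar coordinates bound $\mathcal N$ by a constant times an average of maximal operators along one-parameter subgroups. Apply (U1) and Lemma~\ref{lem:transfer}(a).

In Case II, let $T_j=T_j[K]$ with $K\in C_c^\infty(\Sigma)$, $K\ge1_{\Sigma_0}$. Take $\varphi\in C_c^\infty(N)$ of integral one, and put $P_j=\int\varphi(y)R(\delta_{2^j}y)\,dy$ and $Q_j=P_{j-1}-P_j$. Then
\[
T_j=T_jP_j+\sum_{m\ge0}W_j^m,\qquad W_j^m=T_jQ_{j-m}.
\]
The first term is dominated by the Hardy--Littlewood maximal function of $N$, which is bounded on $L^p(\ell^q)$ by \cite[Theorem 1.2]{GLY}. Lemma~\ref{lem:smooth} gives $\|W_j^m\|\le C2^{-\varepsilon m}$. Also $\|W_j^m(W_l^m)^*\|\le C\|Q_{j-m}Q_{l-m}^*\|\le C2^{-|j-l|}$. So by \eqref{eq:schur}, the operator $f\mapsto\sup_j|W_j^mf|$ has norm at most $C2^{-\varepsilon m/2}$ on $L^2$, and hence on $L^2(\ell^2)$.

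The convolution kernels $w_j$ of $W_j^m$ are dilates of $w_0$, which is supported in a fixed compact set and satisfies $\|w_0\|_1\le C$ and $\|w_0\|_{C^1}\le C2^{Cm}$. If $|\cdot|_N$ is a homogeneous norm, it follows that
\[
\sum_j\int_{|y|_N\ge C|x|_N}\bigl(|w_j(xy)-w_j(y)|+|w_j(yx)-w_j(y)|\bigr)\,dy\le C(1+m).
\]
We apply the vector-valued Calder\'on--Zygmund theorem \cite[Theorem 1.1]{GLY}: if a singular integral from $L^r(X_1)$ to $L^r(X_2)$ has norm at most $A$ for one $r\in(1,\infty)$, and both H\"ormander constants are at most $A$, then its norm is $O(A)$ for every such $r$. Use it first with $(X_1,X_2)=(\mathbb C,\ell^\infty)$ and $r=2$, and then with $(\ell^q,\ell^q(\ell^\infty))$ and $r=q$. This shows that $f\mapsto\sup_j|W_j^mf|$ has norm $O(1+m)$ on every $L^p(\ell^q)$, $1<p,q<\infty$. Interpolation with $L^2(\ell^2)$ gives geometric decay in $m$.
\end{proof}

\section{Proof of main results}

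\subsection{Vector-valued spherical maximal function}
On the model group $N$, let $\mathcal S=M_\nu$, where $\nu=\sigma$ in Case I and $\nu=\sigma\otimes\sigma$ in Case II. Fix a smooth radial function $0\le\chi\le1$ on $\R^k$, equal to $1$ for $1\le|x|\le4$ and supported in $1/2<|x|<5$. Define
\[
K_\lambda(x)=\chi(x)e^{i\lambda|x|^2},\qquad K_{\lambda,\mu}(x,w)=K_\lambda(x)K_\mu(w).
\]
We write $\tau=\lambda$ in Case I and $\tau=(\lambda,\mu)$ in Case II. For $\Lambda=1,2,4,\dots$, let $I_\Lambda=\{\lambda:\Lambda\le1+|\lambda|<2\Lambda\}$. A \emph{box} is a set $D=I_\Lambda$ in Case I and $D=I_\Lambda\times I_{\Lambda'}$ in Case II. Put
\[
\mathcal T_Df=\int_D\sup_j|T_j[K_\tau]f|\,d\tau .
\]

Let $f\in C_c^\infty(N)$. In Case I, polar coordinates show that $T_j[K_\lambda]f(g)$ is a constant times the Fourier transform of
\[
t\longmapsto\chi(\sqrt t\,)\,t^{k/2-1}\int f(g\cdot2^j\sqrt t\,\omega)\,d\sigma(\omega).
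\]
Case II is the same, with two variables $t_1,t_2$. Fourier inversion at $t=\varrho^2$, or at $(t_1,t_2)=(\varrho^2,\varrho^4)$, with $1\le\varrho\le2$, gives
\begin{equation}\label{eq:decomp}
\sup_{r>0}\Bigl|\int f(g\cdot\delta_rx)\,d\nu(x)\Bigr|\le C\sum_D\mathcal T_Df(g).
\end{equation}
By density, $\mathcal S$ is therefore bounded on $L^p(Z)$ if the norms of the $\mathcal T_D$ on this space are summable.

\begin{prop}\label{prop:piece}
Let $D$ be a box. Suppose that, for some $b\in[|D|^{-k},1]$,
\begin{equation}\label{eq:hyp}
\frac1{|D|}\int_D\|T_0[K_\tau]f\|_2^2\,d\tau\le Cb^2\|f\|_2^2 .
\end{equation}
Let $Z=[Y,L^2(\Omega)]_\theta$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta2$, where $1<p_0<\infty$ and $\mathcal N$ is bounded on $L^{p_0}(Y)$. Then $\mathcal T_D$ has norm at most $C|D|\,b^\theta\log(2|D|)$ on $L^p(Z)$.
\end{prop}

\begin{proof}
Since $\chi$ vanishes near the origin, $\int K_\tau=O(|D|^{-n})$ on $D$ for every $n$. Fix a smooth $K_*$ of integral one supported in $\Sigma_0$, and let $K_\tau^0=K_\tau-(\int K_\tau)K_*$. Define $W_j:L^2(N)\to L^2(D\times N)$ by $W_jf=(T_j[K^0_\tau]f)_{\tau\in D}$. By \eqref{eq:hyp} and dilation, $\|W_j\|^2\le C|D|b^2$.

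The kernels $K^0_\tau$ have mean zero, $L^1$ norm $O(1)$ and $C^1$ norm $O(|D|)$. Lemma~\ref{lem:smooth} therefore gives
\[
\|T_j[K_\tau^0]\,T_l[K^0_{\tau'}]^*\|\le C|D|2^{-\varepsilon|j-l|},
\]
first for $j\ge l$ and then, by taking adjoints, for $j<l$. Hence
\[
\|W_jW_l^*\|\le C\min\{|D|b^2,\ |D|^22^{-\varepsilon|j-l|}\},
\]
and \eqref{eq:schur} yields $\sum_j\|W_jf\|^2\le C|D|b^2\log(2|D|)\|f\|_2^2$. By the Cauchy--Schwarz inequality,
\[
\mathcal T_Df\le|D|^{1/2}\Bigl(\sum_j\int_D|T_j[K_\tau^0]f|^2\,d\tau\Bigr)^{1/2}+C|D|^{-k}\mathcal Nf .
\]
So $\mathcal T_D$ has norm at most $C|D|\,b\log(2|D|)$ on $L^2$, and hence on $L^2(N;L^2(\Omega))$. On the other hand, $\mathcal T_Df\le|D|\,\mathcal Nf$ pointwise. Complex interpolation finishes the proof.
\end{proof}

\begin{prop}\label{prop:I}
In Case I, $\mathcal S$ is bounded on $L^p(\ell^q)$ for $\frac k{k-1}<p,q<k$. For every $1<p<\infty$ and every UMD lattice $Z$, it is bounded on $L^p(Z)$ if $k\ge k(p,Z)$.
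\end{prop}

\begin{proof}
By \eqref{eq:fibre}, we must consider the kernel $e^{i\beta(u,v)+i\lambda|v-u|^2}\chi(v-u)$. After removing unimodular functions of $u$ and of $v$, Lemma~\ref{lem:quad}(b) applies with $\eta=-2\lambda$. Thus \eqref{eq:hyp} holds with $b=\Lambda^{-k/2}$. By Lemma~\ref{lem:lac} and Proposition~\ref{prop:piece}, the norm of $\mathcal T_{I_\Lambda}$ is $O(\Lambda^{1-k\theta/2}\log(2\Lambda))$. This is summable if $\theta>2/k$.

If $\frac k{k-1}<p,q<k$, there is $\theta>2/k$ with $\frac\theta2<\frac1p,\frac1q<1-\frac\theta2$, and we may take $Y=\ell^{q_0}$ with $1<p_0,q_0<\infty$. For general $Z$, use (U2) with $\theta$ so small that $1<p_0<\infty$, and take $k>2/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sph}]
An isometry $\R^d\to V_1$ extends to a homomorphism $N_{d,2}\to G$, through which $N_{d,2}$ acts on $G$ by right translations. The bound follows from Proposition~\ref{prop:I} and Lemmas~\ref{lem:transfer}(a) and~\ref{lem:range}. The scalar operator is unbounded for $p\le d/(d-1)$, see \cite{RyS}. This gives the necessary condition on $p$, and Lemma~\ref{lem:transfer}(b) gives the one on $q$.
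\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
Let $G$ be a graded group of step at most $s$. For linear maps $L_j:\R^k\to V_j$, put $L=(L_1,\dots,L_s)$ and
\[
\mathcal S_Lf(g)=\sup_{r>0}\int\Bigl|f\Bigl(g\cdot\sum_jr^jL_j\omega_j\Bigr)\Bigr|\,d\sigma(\omega_1)\cdots d\sigma(\omega_s).
\]

\begin{lemma}\label{lem:reduce}
For every $k\ge3$ and every admissible ball $B$ there is a probability measure $\mathbb P$ such that $\M_Bf\le C(k,s)\int\mathcal S_Lf\,d\mathbb P(L)$.
\end{lemma}

\begin{proof}
Let $n_j=\dim V_j$, and ignore the layers with $n_j=0$. Choose $y$ uniformly in $B$. If $n_j\ge k$, let $L_j$ be $|y_j|$ times an independent, uniformly distributed isometric embedding. Then $L_j\omega_j$ is uniform on the sphere of radius $|y_j|$. If $n_j<k$, let $L_j$ be $4|y_j|$ times a fixed coordinate projection onto $V_j$. Then $L_j\omega_j$ has a density, which is at least $c(k)|y_j|^{-n_j}$ on $\{|x_j|\le2|y_j|\}$.

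It suffices to show that the law of $\sum_jL_j\omega_j$ dominates $c(k,s)|B|^{-1}1_B\,dx$. Rotations of the layers preserve $B$, so the layers with $n_j\ge k$ do not change the uniform law. Now let $x\in B$. By \eqref{eq:solid}, $B$ contains every $y$ such that $y_j=x_j$ when $n_j\ge k$ and $|x_j|/2\le|y_j|\le|x_j|$ when $n_j<k$. The claim follows, because for $n_j<k$
\[
\int_{|x_j|/2\le|y_j|\le|x_j|}|y_j|^{-n_j}\,dy_j=|S^{n_j-1}|\log2\ge c(k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $k=k(p,Z)\ge3$ as in Proposition~\ref{prop:I}, and let
\[
\mathcal S^{(j)}f(g)=\sup_{r>0}\int|f(g\cdot rL_j\omega)|\,d\sigma(\omega).
\]
Since $V_2$ is central, $\mathcal S_Lf\le\mathcal S^{(1)}(\mathcal S^{(2)}f)$. Each $L_j$ extends to a homomorphism $N_{k,2}\to G$. By Lemma~\ref{lem:transfer}(a), the norm of $\mathcal S^{(j)}$ on $L^p(G;Z)$ is at most that of $\mathcal S$ on $L^p(N_{k,2};Z)$, which depends only on $p$ and $Z$. Lemma~\ref{lem:reduce} and Minkowski's inequality complete the proof.
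\end{proof}

\subsection{Groups of step three}
The main step is the following estimate. For $\phi$ as in \eqref{eq:phase}, let
\[
U_\lambda F(u)=\int_{\R^k}e^{i\phi(u,v)+i\lambda|v-u|^2}\chi(v-u)F(v)\,dv .
\]

\begin{prop}\label{prop:cubic}
If $k\ge11(11^3+1)$, then, uniformly in $\beta$ and $\Gamma$,
\[
\int_{I_\Lambda}\|U_\lambda F\|_2^2\,d\lambda\le C(k)\,\Lambda^{-2}\|F\|_2^2 .
\]
\end{prop}

\begin{proof}
We may assume $\Lambda\ge2$.

\emph{Step 1: choice of subspaces.} Let $m=11^3+1$, and take $11$ orthogonal copies of $\R^m$ in $\R^k$. For $e\in S^{m-1}$, let $e_1,\dots,e_{11}$ be its copies. The map $e\mapsto(\Gamma(e_i,e_j,e_l))_{i,j,l}\in\R^{m-1}$ is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. Thus $\Gamma$ vanishes on $E\times E\times E$ for some subspace $E$ of dimension $11$.

Use polar coordinates $t\omega$ for the component of $v-u$ in $E^\perp$. By Minkowski's inequality we may fix the unit vector $\omega$. Let $\alpha_1\le\dots\le\alpha_{11}$ be the eigenvalues of the quadratic form $a\mapsto\Gamma(a,a,\omega)$ on $E$, and let $\alpha=\alpha_6$. For $i\le5$, the plane spanned by the $i$th and $(12-i)$th eigenvectors contains a unit vector at which the form equals $\alpha$. These five vectors and the sixth eigenvector span a subspace $E'$ with
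\[
\dim E'=6,\qquad\Gamma(a,a,\omega)=\alpha|a|^2\quad(a\in E').
\]
By Minkowski's inequality again, we may fix the component $y$ of $v-u$ in $E\ominus E'$. Let $\widetilde U_\lambda$ be the resulting operator, in which one integrates over $t\in(0,5)$ and over $E'$.

\emph{Step 2: the phase.} Write $u=u_0+a$ and $v=v_0+b$, with $a,b\in E'$ and $u_0,v_0\perp E'$. Then $v_0=u_0+y+t\omega$. Consider $\phi(u,v)$ as a polynomial in $(a,b)$. Its cubic part vanishes, and its quadratic part is
\[
\Gamma(a+b,a,v_0)-\Gamma(a+b,b,u_0)+\Gamma(u_0+v_0,a,b)+\beta(a,b).
\]
Substitute $u_0=v_0-y-t\omega$ and use $\Gamma(a+b,b,y)=0$. Modulo antisymmetric bilinear forms in $(a,b)$, the quadratic part equals
\[
\Gamma(a,a,v_0)-\Gamma(b,b,v_0)+t\alpha(|b|^2+a\cdot b).
\]
Therefore, with $\kappa=t\alpha+\lambda$ and $\eta=t\alpha-2\lambda$,
\[
\phi(u,v)+\lambda|v-u|^2=\kappa|b|^2+\eta\,a\cdot b-\Gamma(b,b,v_0)+\beta'(a,b)+\ell(b)+h(a).
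\]
Here $\beta'$ is antisymmetric, $\ell$ is linear and $h$ is real. All three may depend on $\lambda,t,v_0$.

Let $S_{\lambda,t,v_0}$ be the operator on $L^2(E')$ with this phase and with amplitude $t^{k-12}\chi(b-a+y+t\omega)$, and let it be zero for $t\notin(0,5)$. With $F_{v_0}=F(v_0+\cdot)$, we have
\begin{equation}\label{eq:slices}
\widetilde U_\lambda F(u_0+\cdot)=\int S_{\lambda,t,v_0}F_{v_0}\,dt,\qquad v_0=u_0+y+t\omega .
\end{equation}
We claim that
\begin{equation}\label{eq:two}
\|S_{\lambda,t,v_0}\|\le C\jb\eta^{-3},\qquad
\|S_{\lambda,t,v_0}S_{\lambda',t',v_0}^*\|\le C\jb{\kappa-\kappa'}^{-3},
\end{equation}
where $\kappa'=t'\alpha+\lambda'$. The first bound is Lemma~\ref{lem:quad}(b). In the kernel of the second operator the term $\Gamma(b,b,v_0)$ cancels, so the phase is $(\kappa-\kappa')|b|^2$ plus an affine function of $b$. By Lemma~\ref{lem:quad}(a) this kernel is $O(\jb{\kappa-\kappa'}^{-3})$. It is supported in $|a-a'|\le10$, and the claim follows.

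\emph{Step 3: summation.} If $|\alpha|\le\Lambda/10$, then $|\eta|\ge\Lambda/2$ for $\lambda\in I_\Lambda$. So $\|\widetilde U_\lambda\|\le C\Lambda^{-3}$, which is more than we need. Suppose that $|\alpha|>\Lambda/10$. We have $\int\jb\eta^{-2}dt\le\pi/|\alpha|$, and the map $(t,\lambda)\mapsto(\eta,\kappa)$ has Jacobian $3\alpha$. Apply the Cauchy--Schwarz inequality in \eqref{eq:slices}, and replace the variable $u_0$ by $v_0$. This gives
\[
\int\|\widetilde U_\lambda F\|_2^2\,d\lambda\le\frac C{\alpha^2}\iiint\jb\eta^2\,\|S_{\lambda,t,v_0}F_{v_0}\|^2\,d\kappa\,d\eta\,dv_0 .
\]
For fixed $\eta$ and $v_0$, \eqref{eq:schur} and \eqref{eq:two} yield
\[
\int\|S_{\lambda,t,v_0}F_{v_0}\|^2\,d\kappa\le C\|F_{v_0}\|^2\int\min\{\jb\eta^{-6},\jb\kappa^{-3}\}\,d\kappa\le C\jb\eta^{-4}\|F_{v_0}\|^2 .
\]
Integrating in $\eta$ and $v_0$, we obtain the bound $C\alpha^{-2}\|F\|_2^2\le C\Lambda^{-2}\|F\|_2^2$.
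\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}{\rm(i)}]
By Lemma~\ref{lem:range} we may assume $3/2<p,q<3$. Choose $\theta>2/3$ with $\frac\theta2<\frac1p,\frac1q<1-\frac\theta2$. Then choose $\gamma\in(0,1)$ with $3\theta(1-\gamma)>2$, and $k\ge11(11^3+1)$ with $k\theta\gamma>2$.

Consider Case II and $D=I_\Lambda\times I_{\Lambda'}$. For $K=K_{\lambda,\mu}$, the operator \eqref{eq:fibre} is
\[
\int K_\mu(w)\,e^{i\xi(w)}\,m_wU_\lambda m_w\,dw,
\]
where $m_w$ is multiplication by $e^{i\xi([u,w])/2}$. Proposition~\ref{prop:cubic} and Minkowski's inequality give \eqref{eq:hyp} with $b=\Lambda^{-3/2}$. If instead we integrate in $w$ first, Lemma~\ref{lem:quad}(a) bounds the kernel by $C\jb\mu^{-k/2}\chi(v-u)$. This gives \eqref{eq:hyp} with $b=\Lambda'^{-k/2}$. So we may take $b=\Lambda^{-3(1-\gamma)/2}\Lambda'^{-k\gamma/2}$. By Lemma~\ref{lem:lac} and Proposition~\ref{prop:piece},
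\[
\|\mathcal T_D\|_{L^p(\ell^q)\to L^p(\ell^q)}\le C\,\Lambda^{1-3\theta(1-\gamma)/2}\,\Lambda'^{\,1-k\theta\gamma/2}\log(2\Lambda\Lambda').
\]
This is summable, so $\mathcal S$ is bounded on $L^p(N;\ell^q)$.

Now let $G$ have step at most three. Since $V_3$ is central, $\mathcal S_Lf\le\mathcal S^{(1,2)}(\mathcal S^{(3)}f)$. Here $\mathcal S^{(1,2)}$ is the transfer of $\mathcal S$ under the homomorphism $N\to G$ that extends $L_1\oplus L_2$, and $\mathcal S^{(3)}$ is the transfer of the operator of Case I under the homomorphism $N_{k,2}\to V_3$ that extends $L_3$. Both are bounded on $L^p(\ell^q)$ uniformly in $G$ and $L$, the second by Proposition~\ref{prop:I}. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\subsection{Counterexamples}
We first compute a limit of the averages as the dimension tends to infinity. Let $a(u,\rho_1,\rho_2)$ be a real polynomial. For $r>0$ and independent standard Gaussian variables $\gamma_0,\gamma_1,\gamma_2$, consider the random path
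\begin{equation}\label{eq:path}
u(t)=u+tr\gamma_0,\qquad\rho_i(t)=\rho_i+2tr^i\gamma_i+t^2r^{2i}\qquad(i=1,2,\ 0\le t\le1).
\end{equation}
Denote its endpoint by $(u',\rho_1',\rho_2')$, and set
\[
z'=z+\int_0^1a(u(t),\rho_1(t),\rho_2(t))\,du(t),\qquad
\mathcal A_rF(u,\rho_1,\rho_2,z)=\mathbb E\,F(u',\rho_1',\rho_2',z').
\]
Let $d\mathfrak m=e^{(\rho_1+\rho_2)/2}\,du\,d\rho_1\,d\rho_2\,dz$. If $a$ does not depend on $\rho_2$, we omit this variable throughout.

\begin{lemma}\label{lem:limit}
Give $u,\rho_1,\rho_2$ the weights $1,2,4$, and suppose that $a$ has weighted degree at most $s-1$, where $s\ge3$. If \eqref{eq:FS} holds with one constant $C$ for all admissible balls in all the groups $N_{d,s}$, then
\begin{equation}\label{eq:limit}
\biggl\|\Bigl(\sum_j\bigl(\sup_{r>0}\mathcal A_rF_j\bigr)^q\Bigr)^{\frac1q}\biggr\|_{L^p(\mathfrak m)}\le C\biggl\|\Bigl(\sum_jF_j^q\Bigr)^{\frac1q}\biggr\|_{L^p(\mathfrak m)}
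\end{equation}
for all lower semicontinuous $F_j\ge0$.
\end{lemma}

\begin{proof}
By monotone convergence we may take finitely many radii and finitely many $F_j\in C_c$. On the space $X$ of points $(u,y_1,y_2,h,z)\in\R\times\R^k\times\R^k\times\R\times\R$, put $\rho_i=|y_i|^2-k$ and consider the vector fields
\[
X_0=\partial_u+a(u,\rho_1,\rho_2)\,\partial_z,\qquad X_l=\partial_{y_{1,l}},\qquad X_0'=\partial_h,\qquad X_l'=h\,\partial_{y_{2,l}},
\]
where $1\le l\le k$. They are complete and divergence free. Give $u,y_1,h$ weight $1$, $y_2$ weight $2$ and $z$ weight $s$. Each field lowers the weighted degree of a polynomial by at least one, so all brackets of length greater than $s$ vanish. Hence $N_{2k+2,s}$ acts on $X$ by the flows of these fields, preserving Lebesgue measure. The second-layer element $[X_0',X_l']$ acts as $\partial_{y_{2,l}}$.

A product of nondegenerate centered Gaussian measures on the layers is an average of uniform measures on admissible balls, namely on products of ellipsoids. By Lemma~\ref{lem:transfer}(a), the maximal operator on $X$ defined by its dilates has norm at most $C$. By Fatou's lemma this remains true, on continuous functions, for degenerate Gaussians. We use the law of
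\[
\gamma_0X_0+k^{-1/2}\sum_l\bigl(\xi_{1,l}X_l+\xi_{2,l}[X_0',X_l']\bigr),
\]
where $\xi_1,\xi_2$ are independent standard Gaussian vectors in $\R^k$. Along the flow of its dilate by $r$, the variable $h$ is constant, $u(t)=u+tr\gamma_0$, $dz=a\,du$, and
\[
\rho_i(t)=\rho_i+2tr^i\,\frac{y_i\cdot\xi_i}{\sqrt k}+t^2r^{2i}\,\frac{|\xi_i|^2}k .
\]
The law of this path depends on $y_i$ only through $\rho_i$, and it converges to that of \eqref{eq:path} as $k\to\infty$. Lebesgue measure in $y_i$ induces a constant multiple of $(1+\rho_i/k)^{k/2-1}d\rho_i$, and this density converges locally uniformly to $e^{\rho_i/2}$. Apply the inequality on $X$ to the functions $F_j(u,\rho_1,\rho_2,z)\psi(h)$, with a fixed nonzero $0\le\psi\in C_c(\R)$, and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}{\rm(ii)}]
Take $a=\rho_1$ and write $\rho=\rho_1$. Since $\rho(t)=(1-t)\rho+t\rho'-t(1-t)r^2$,
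\begin{equation}\label{eq:z}
z'=z+(u'-u)\Bigl(\frac{\rho+\rho'}2-\frac{r^2}6\Bigr).
\end{equation}
For $1\le r\le2$, the density of $(u',\rho')$ is bounded below as long as $u,\rho,u',\rho'$ stay in a bounded set. We show that \eqref{eq:limit} fails if $p\le3/2$ or $p>2q$. The case $q\le3/2$ of the theorem then follows from the scalar case and Lemma~\ref{lem:transfer}(b).

Let $p\le3/2$. We adapt Stein's example \cite{St}. For $P=(u',\rho',z')\in\R^3$, let
\[
F(P)=|P|^{-2}\bigl(\log(1/|P|)\bigr)^{-1}1_{\{|P|<1/2\}},
\]
which belongs to $L^p(\mathfrak m)$. Suppose that $1<u<2$, $|\rho|<1$ and $1<3\rho-6z/u<4$, and choose $r^2=3\rho-6z/u$. The surface \eqref{eq:z} then passes through $P=0$, so $\mathcal A_rF(u,\rho,z)=\infty$. Thus \eqref{eq:limit} fails.

Let $p>2q$. For small $\delta$ and integers $j$ with $1/4\le j\delta\le1/2$, let $F_j$ be the indicator function of
\[
\bigl\{1<u'<2,\ |\rho'|<1,\ |z'-u'\rho'/2+j\delta u'|<2\delta\bigr\}.
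\]
These sets have bounded overlap and lie in a fixed bounded set, so the right side of \eqref{eq:limit} is $O(1)$. Suppose that $|u|,|z|<\delta$ and $|\rho|<1/10$, and choose $r^2=6j\delta+3\rho\in(1,4)$. By \eqref{eq:z},
\[
z'-u'\rho'/2+j\delta u'=z-u(\rho'/2-j\delta),
\]
which has modulus less than $2\delta$ if $|\rho'|<1$. So $\mathcal A_rF_j(u,\rho,z)\ge c$. The left side of \eqref{eq:limit} is at least $c\,\delta^{2/p-1/q}$, which is unbounded as $\delta\to0$.

This proves $C_3(p,q)=\infty$. It remains to construct $B_d$. Realize the Lie algebra of $N_{d,3}$ in the tensor algebra of $\R^d$, with the induced Euclidean norms. Then $|[x,y]|\le C|x||y|$ with an absolute constant. For a small absolute constant $c_0$, let
\[
B_d=\{x:\ |x_1|<c_0,\ |x_2|^2+|x_3|^2<c_0^2\}.
\]
We argue as in \cite{HS}. If $x,y\in B_d$ and $0<t<1$, the component of $\delta_tx\cdot\delta_{1-t}y$ in $V_1$ has length less than $c_0$. Its component in $V_2\oplus V_3$ has length less than
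\[
(t^2+(1-t)^2)c_0+Cc_0^2\,t(1-t)\le c_0 .
\]
So $\delta_tB_d\cdot\delta_{1-t}B_d\subset B_d$, and the symmetric set $B_d$ is the unit ball of a homogeneous left-invariant metric.

Put $k=d-1$, and let the generators $e_0,e_1,\dots,e_k$ act on the variables $(u,y_1,z)$ as $c_0^{-1}\sqrt d\,X_0,c_0^{-1}X_1,\dots,c_0^{-1}X_k$. Let $x$ be uniform in $B_d$. For fixed $\rho$, we have $|y_1|^2=k+\rho$, and the path of $(u,\rho)$ generated by $rx_1$ again converges in law to \eqref{eq:path}.

The higher layers move only $z$. Up to sign, the only iterated brackets of length two or three that act nontrivially are
\[
[e_l,e_0]\mapsto2c_0^{-2}\sqrt d\,y_{1,l}\,\partial_z,\qquad[e_l,[e_l,e_0]]\mapsto2c_0^{-3}\sqrt d\,\partial_z\qquad(1\le l\le k).
\]
A Lie element with tensor coordinates $x_{i_1\dots i_j}$ equals $j^{-1}\sum x_{i_1\dots i_j}[e_{i_1},[\dots,e_{i_j}]]$. So, given $x_1$, the additional displacement of $z$ is a linear functional of $(x_2,x_3)$ of norm $O(d)$. But $(x_2,x_3)$ is independent of $x_1$ and uniform in a ball of dimension at least $(d^3-d)/3$. The displacement therefore has variance $O(1/d)$ and disappears in the limit. As in Lemma~\ref{lem:limit}, a bound for $\M_{B_d}$ along any subsequence would imply \eqref{eq:limit}.
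\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
By Lemma~\ref{lem:transfer}(b) it suffices to disprove the scalar estimate on $L^p$ when $s\ge6p+13$. Let $m=\lfloor p\rfloor+2$, so that $p<m-1$ and $s\ge6m+1$.

Along the path \eqref{eq:path}, each $\rho_i$ is a quadratic polynomial in the first coordinate, with leading coefficient $\kappa_i=r^{2i}/(u'-u)^2$. Thus $\kappa_2/\kappa_1=r^2$, whatever the values of the random variables. We choose $a$ so that $z'-z$ approximates this quotient. Define $c_i$ and $\varphi$ by
\[
\sum_{i=0}^{m-1}(1-\kappa)^i=\sum_{i=0}^{m-1}c_i\kappa^i,\qquad
\varphi(v)=c\,\bigl(v(1-v)\bigr)^{3m-1},\qquad\int_0^1\varphi=1,
\]
and set
\[
a(v,\rho_1,\rho_2)=\sum_{i=0}^{m-1}\frac{c_i}{(2i+2)!}\,\varphi^{(2i+2)}(v)\,\rho_1^i\rho_2 .
\]
Its weighted degree is at most $6m$, so Lemma~\ref{lem:limit} applies.

Let $\epsilon$ be small, and suppose that $|u|<\epsilon$, $|u'-1|<\epsilon$, $|\rho_i|,|\rho_i'|<1$ and $1<r^2<1+\epsilon$. Along the path, $\rho_1^i\rho_2$ is a polynomial in $v$ of degree $2i+2$, with bounded coefficients and leading coefficient $\kappa_1^i\kappa_2$. Integrate by parts $2i+2$ times on $[u,u']$. The boundary terms are $O(\epsilon^m)$, since they contain derivatives of $\varphi$ of order at most $2m-1$. Also $\int_u^{u'}\varphi=1+O(\epsilon^m)$ and $\kappa_1=1+O(\epsilon)$. Hence
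\[
z'-z=\kappa_2\sum_{i=0}^{m-1}(1-\kappa_1)^i+O(\epsilon^m)=r^2+O(\epsilon^m).
\]

Let $F$ be the indicator function of $\{|u'-1|<\epsilon,\ |\rho_1'|,|\rho_2'|<1,\ |z'|<C\epsilon^m\}$, with $C$ large. If $|u|<\epsilon$, $|\rho_1|,|\rho_2|<1$ and $1<-z<1+\epsilon$, the choice $r^2=-z$ gives $\mathcal A_rF\ge c\,\epsilon$. So \eqref{eq:limit} would imply $\epsilon^{p+2}\le C\epsilon^{m+1}$, which is false for small $\epsilon$.
\end{proof}

\subsection*{Concluding remarks}
The proof of Lemma~\ref{lem:reduce} uses the monotonicity in \eqref{eq:solid} only in layers of dimension less than $k$. In the other layers rotation invariance is enough. Consequently Theorem~\ref{thm:two} also holds for the Carnot--Carath\'eodory balls of all H-type groups. Indeed, this distance is a function of $(|x_1|,|x_2|)$ that is the same for all such groups and is nondecreasing in $|x_2|$; see the formula recalled in \cite[Section 2.3]{BL}. This settles the case $\dim V_1\ge k$. If $\dim V_1<k$, then also $\dim V_2<k$, and comparison with the Kor\'anyi ball costs only a constant $C(k)$.

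Our results say nothing about Carnot--Carath\'eodory balls in other groups, or about the weak type $(1,1)$ constant. We have not decided the line $p=2q$ in step three. For $s\ge4$ we do not know the exact range of exponents. Theorem~\ref{thm:high} shows that the critical scalar exponent grows at least linearly in $s$, but we do not know whether it is finite.

\end{document}
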